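\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bW}{\mathbb W}
\newcommand{\Wan}{\mathbb W^{\rm an}}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\HE}{{\rm H}_E}
\newcommand{\Fil}{{\rm Fil}}
\newcommand{\Sym}{{\rm Sym}}
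\newcommand{\Sp}{{\rm Sp}\,}
\newcommand{\can}{{\rm can}}
\newcommand{\tp}{\tilde p}
\newcommand{\wh}{\widehat}

\begin{document}

\title{$p$-Adic powers of the Gauss-Manin connection\\ by Newton interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a prime $p$. We give a short proof of the theorem of Andreatta and Iovita on
$p$-adic families of de Rham classes and $p$-adic powers of the Gauss-Manin
connection. The $p$-adic powers are obtained from the integral ones by Newton's
interpolation formula, which converges by the three circles inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

This article is about a problem of analytic continuation in $p$-adic families.
Suppose that a $q$-expansion varies analytically with a weight, and that at every
integer $n\ge 0$ it comes from an overconvergent section. If the norms of these
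sections grow at most exponentially with $n$, one can interpolate them and show
that the whole family is overconvergent. For the iterates of a differential
operator the growth condition is automatic. This leads to a short proof of the main
theorem of F.~Andreatta and A.~Iovita in \cite{AI}.

Their theorem serves to construct triple product $p$-adic $L$-functions. In the
ordinary case, as presented by H.~Darmon and V.~Rotger (\cite{DR}), one applies a
$p$-adic power of $d:=q\frac{d}{dq}$ to one family, multiplies by another and takes
the ordinary projection. Projections to finite slope require overconvergence, which
$d$ destroys, so $d$ has to be replaced by the Gauss-Manin connection $\nabla$. The
nearly overconvergent forms of finite degree of E.~Urban (\cite{Ur}), R.~Harron and
L.~Xiao (\cite{HX}) and Z.~Liu (\cite{Liu}) accommodate the integral powers of
$\nabla$. The $p$-adic powers require forms of infinite degree.

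\medskip\noindent
To state the result, fix any prime $p$ and an integer $N\ge5$ prime to $p$. Put
$\tp=p$ if $p$ is odd and $\tp=4$ if $p=2$. A {\em weight} is a continuous character
$k\colon\Z_p^\ast\to R^\ast$, where $R$ is a reduced affinoid $\Q_p$-algebra, with
unit ball $R^\circ$. Thus families of weights are included. We write weights
additively and define $u_k\in R$ by $k(a)=\exp(u_k\log a)$ for $a$ near $1$. For
$I=[0,p^c]$ let $\cW_I$ be the part of weight space where $|T|^{p^c}\le|p|$, with
$T(k)=k(\exp\tp)-1$. It is a subgroup containing $\Z$, and a finite union of closed
discs.

The operator $U$ sends $\sum a_nq^n$ to $\sum a_{pn}q^n$, and a series killed by
$U$ is called {\em depleted}. On depleted series one defines, for any weight
$\gamma$,
$$
d^\gamma\Bigl(\sum_{p\nmid n}a_nq^n\Bigr):=\sum_{p\nmid n}\gamma(n)a_nq^n .
$$

Let $\cX_{r,I}$ be the region of $X_1(N)^{\rm an}\times\cW_I$ where
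$|h|^{p^{r+1}}\ge|p|$, for $h$ a local lift of the Hasse invariant. We take $r\ge1$
large enough for the modular sheaves $\fw^k$ of \cite{AIP} to be defined on its
formal model $\fX_{r,I}$. When a weight $k$ in $\cW_I$ is given, these spaces are
understood to be pulled back along $k$. Let $\HE$ be the de Rham cohomology sheaf of
the universal elliptic curve.

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[i.] To every weight $k$ in $\cW_I$ is attached a formal sheaf $\bW_k$ on
$\fX_{r,I}$, with a meromorphic connection $\nabla_k$ and an increasing filtration
such that $\Fil_0\bW_k=\fw^k$. Its generic fiber $\Wan_k$ is a filtered sheaf of
Banach modules, on which $\nabla_k$ is a connection satisfying Griffiths
transversality.

\item[ii.] If $k\in\Z_{\ge0}$, then $\Sym^k\HE=\Fil_k\Wan_k$, compatibly with
filtrations, connections and $U$. For $\beta<k+1$ the sheaves $\Sym^k\HE$ and
$\Wan_k$ have the same global sections of slope $\le\beta$.

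\item[iii.] There is an integer $b\ge r$, depending only on $p,N,r,I$, with the
following property. Let $k$, $\gamma$ be weights in $\cW_I$ with
$u_k\in\Z+pR^\circ$ and $u_\gamma\in\Z+\tp R^\circ$. For every
$w\in{\rm H}^0(\cX_{r,I},\Wan_k)^{U=0}$ there is a section
$\nabla_k^\gamma(w)\in{\rm H}^0(\cX_{b,I},\Wan_{k+2\gamma})$ with $q$-expansion
$d^\gamma(w(q))$. It specializes to $\nabla^n(w)$ wherever $\gamma$ specializes to
an integer $n\ge0$.
\end{itemize}
\end{theorem}

This contains \cite[Thm.~1.1]{AI}, for the same sheaves (Remark \ref{rmk:same}).
There (ii) is stated for $\beta<k-1$, and (iii) under
\cite[Assumption 4.1]{AI}, which implies our conditions on $u_k$ and $u_\gamma$. We
allow the finite order parts of $k$ and $\gamma$ to be arbitrary and need no parity
condition. We do not revisit the results of \cite{AI} outside that theorem, such as
the integral refinements and the applications to $L$-functions.

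In \cite{AI} the power $\nabla^\gamma$ is the exponential of a multiple of
$\log\nabla^{p-1}$. Convergence rests on a long induction giving congruences for
the powers of $\nabla^{p-1}-1$, and characters of finite order need separate
twisting operators. S.~Molina (\cite{Mo}) and A.~Kazi (\cite{Kazi}) shortened the
congruences by modifying the sheaf. A.~Graham, V.~Pilloni and J.~Rodrigues Jacinto
(\cite{GPR}) removed the conditions on the weights, by making all locally analytic
functions of $\nabla$ act on a larger space. They start from the action of
continuous functions on $p$-adic modular forms, extend it by a perturbation
argument to neighborhoods of the Igusa tower over the ordinary locus, and then prove
overconvergence. A.~Graham, P.~van Hoften and S.~Howe (\cite{GHH}) have recently
generalized this to Shimura varieties of Hodge type, and simplified the middle step
by a better choice of coordinates.

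All these proofs first construct functions of the operator $\nabla$ over the
ordinary locus. Ours omits that stage. It uses no congruence between operators, no
action on the Igusa tower and no twisting operator. We simply form the divided
differences $G_j$ of the sections $\nabla^n(w)$ with respect to the coordinate $T$.
On a strict neighborhood they grow at most exponentially, because $\nabla$ is
bounded. Their expansions at the cusp satisfy Cauchy's estimate, because they are
divided differences of an explicit analytic function of $T$. By the three circles
inequality, Cauchy's estimate nearly holds on a smaller strict neighborhood, and so
Newton's series converges there. This defines $\nabla^\gamma(w)$ for all weights
(Proposition \ref{prop:small}), as a function on a small disc of splittings of the
Hodge filtration, as in \cite{GPR}. A second use of the same inequality extends it
to the full disc required by Theorem \ref{thm:main}.

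Several ingredients are borrowed. The view of $\nabla$ as a vector field on a
bundle of frames goes back to N.~Katz (\cite{Ka2}) and is used in \cite{Liu},
\cite{GPR} and \cite{GHH}. Small discs around an approximation of the unit root
splitting appear in \cite{Mo}, \cite{Kazi} and \cite{GPR}. Comparisons between
ordinary and overconvergent norms, like Lemma \ref{lemma:circles}, are used in
\cite[\S4.1]{AI} and \cite{GPR}. Formulas (\ref{eq:contract}) and
(\ref{eq:formal}) have counterparts in \cite[\S6.2, \S3.10]{AI} and are proved
again here. For $p$-adic Newton series see Y.~Amice (\cite{Am}). Combining an
interpolation series with a convexity inequality is the classical method of
S.~Bernstein and J.~Siciak for separately analytic functions (\cite{Si}).

\medskip\noindent
The article is organized as follows. Section \ref{sec:analysis} contains two
elementary lemmas. In Section \ref{sec:modular} we recall the standard facts that
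we assume, define $\bW_k$ as a tensor product and prove (i) and (ii). Section
\ref{sec:powers} proves (iii).

\section{Three circles and Newton series.}\label{sec:analysis}

The two lemmas of this section do not involve modular forms.

\medskip\noindent
{\bf Conventions.} We normalize $|p|=1/p$. Rigid spaces over $\Q_p$ are base
changed to $R$ without change of notation. Functions carry the supremum norm, which
on a reduced affinoid is equivalent to any residue norm (\cite[6.2.4/1]{BGR}). The
norm of a series in $R[\![q]\!]$ is the supremum of the norms of its coefficients.
The symbol $\ll$ denotes an inequality up to a constant factor which is independent
of the section being estimated and of the indices $i,j,l,n$. The parameters $v>0$
and $\vartheta\in(0,1)$ are rational.

\subsection{The three circles inequality.}

Let $\fS$ be a smooth, connected, affine formal curve over $\Z_p$, with generic
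fiber $\cS$, and let $q$ be a parameter at a $\Z_p$-point of $\fS$. For
$g\in\cO(\cS)$ we have
\begin{equation}\label{eq:qprinciple}
\|g\|=\|g(q)\|.
\end{equation}
Indeed, this can be checked at each point of $\Sp R$. There it says that a non-zero
function on the special fiber, which is geometrically integral, has non-zero
expansion.

Let $h\in\cO(\fS)$ satisfy $h(q)\in\Z_p[\![q]\!]^\ast$. Let $\cS(v)$ be the locus
$|h|\ge p^{-v}$, and $\|\ \|_v$ the supremum norm on it.

\begin{lemma}\label{lemma:circles}
For $f\in\cO(\cS(v))$ we have
$\|f\|_{\vartheta v}\ll\|f(q)\|^{1-\vartheta}\,\|f\|_v^{\vartheta}$.
\end{lemma}

\begin{proof}
Write $f=\sum_{n\ge0}g_nh^{-n}$ with $g_n\in\cO(\cS)$ and $\|g_n\|\le Bp^{-nv}$,
where $B\ll\|f\|_v$. In particular $\|f(q)\|\le B$. Cutting the sum after the index
$J\ge0$ gives $f=h^{-J}g+f'$, with $g\in\cO(\cS)$ and
$$
\|f'(q)\|\le Bp^{-Jv},\qquad \|f'\|_{\vartheta v}\le Bp^{-J(1-\vartheta)v}.
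$$
By (\ref{eq:qprinciple}) we have $\|g\|\le\max(\|f(q)\|,Bp^{-Jv})$. Hence
$$
\|f\|_{\vartheta v}\le p^{J\vartheta v}\max\bigl(\|f(q)\|,\,Bp^{-Jv}\bigr).
$$
If $f(q)=0$, let $J\to\infty$. Otherwise take the least $J$ such that
$Bp^{-Jv}\le\|f(q)\|$; it satisfies $p^{Jv}\le p^vB/\|f(q)\|$.
\end{proof}

\subsection{Divided differences.}

Let $\delta,\epsilon>0$ and let $T_0,T_1,\ldots\in\Z_p$ satisfy $|T_i|\le\delta$
and $|T_i-T_l|=\epsilon|i-l|$. The divided differences of a sequence $(F_j)_{j\ge0}$
in a $\Q_p$-Banach space are
$$
G_j:=\sum_{i=0}^j\frac{F_i}{\prod_{0\le l\le j,\ l\ne i}(T_i-T_l)} .
$$

\begin{lemma}\label{lemma:newton}
\begin{itemize}
\item[a)] If $\|F_j\|\le C^j$ for all $j$, with $C\ge1$, then
$\|G_j\|\le(pC/\epsilon)^j$.
\item[b)] If $F_j=F(T_j)$ for all $j$, where $F=\sum_nA_nT^n$ and
$\|A_n\|\le\delta_1^{-n}$ with $\delta_1>\delta$, then $\|G_j\|\le\delta_1^{-j}$.
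\item[c)] If $\|G_j\|\delta^j\to0$, then $\sum_jG_j\prod_{i<j}(T-T_i)$ is an
analytic function on $|T|\le\delta$, bounded by $\max_j\|G_j\|\delta^j$, whose
value at $T_j$ is $F_j$.
\end{itemize}
\end{lemma}

\begin{proof}
For a), the denominators have absolute value
$\epsilon^j|i!(j-i)!|\ge(\epsilon/p)^j$. For b), the $j$-th divided difference of
$T^n$ is the sum of all monomials of degree $n-j$ in $T_0,\ldots,T_j$, so it has
absolute value at most $\delta_1^{n-j}$. In c) the convergence and the bound are
clear, and the values are given by Newton's interpolation formula.
\end{proof}

\section{De Rham sheaves on modular curves.}\label{sec:modular}

In this section we realize $\Wan_k$ as a sheaf of homogeneous functions on an open
subspace of the dual of $\HE$. The connection, the filtration and the comparison
with $\Sym^k\HE$ can then be read off in two coordinates.

\subsection{Classical facts and the sheaves $\fw^k$.}\label{sec:facts}

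Let $\fX$ be the formal completion of $X_1(N)_{\Z_p}$ and $\cX$ its generic fiber.
We use level structures $\mu_N\hookrightarrow E$, so that the Tate curve defines a
$\Z_p$-point $\infty$ with parameter $q$. The sheaf $\HE$ has its logarithmic
Gauss-Manin connection and its Hodge line $\omega_E$. We identify $\omega_E^2$ with
$\Omega^1(\log):=\Omega^1_{\fX}(\log{\rm cusps})$ by the Kodaira-Spencer map.

A {\em chart} is an affine open $\fS\subset\fX$ containing $\infty$, with a
generator $\omega$ of $\omega_E$ and a lift $h$ of the Hasse invariant of
$(E,\omega)$. We fix a finite covering by charts. On a chart let $\partial$ be the
vector field dual to $\omega^2$ and put $\eta:=\nabla_\partial\omega$. Then
$(\omega,\eta)$ is a basis of $\HE$ with constant cup product, so that
$\nabla_\partial\eta=\mu\omega$ for some $\mu\in\cO(\fS)$.

For $v\le p^{-2}$ the connected affinoids $\cS(v)$ glue to an affinoid $\cX(v)$,
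and $\cX_{r,I}=\cX(p^{-r-1})\times\cW_I$. Let $\cL\to\cX$ be the bundle of non-zero
linear forms on $\omega_E$. We identify a generator of $\omega_E$ with the form
sending it to $1$. A function $f$ on a $\Z_p^\ast$-stable open subspace of a vector
bundle {\em has weight $k$} if $f(a\ell)=k(a)f(\ell)$ for all $a\in\Z_p^\ast$.

We take the following facts from the literature. All three are also assumed in
\cite{AI}.

\medskip\noindent
{\it The Tate curve} (\cite[App.~1]{Ka1}). For its canonical differential
$\omega_\can$ one has $\partial=d$ and $\mu=0$, and the Hasse invariant is $1$. We
put $\eta_\can:=\nabla_d\,\omega_\can$.

\medskip\noindent
{\it The canonical subgroup} (\cite[Ch.~3]{Ka1}). Sending $E$ to its quotient $E'$
by the canonical subgroup defines a finite flat map
$\varphi\colon\cX(v/p)\to\cX(v)$ of degree $p$. The dual isogeny
$\lambda\colon E'\to E$, which we require to respect level structures, lifts the
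Verschiebung modulo $p/h$. In charts at $E$ and $E'$ one has $|h'|=|h|^p$ and
\begin{equation}\label{eq:lambda}
\begin{gathered}
\lambda^\ast\omega=\lambda_1\omega',\qquad
\lambda^\ast\eta=\lambda_2\omega'+\lambda_3\eta',\\
|\lambda_1|=|h|,\qquad|\lambda_2|\le1,\qquad|\lambda_1\lambda_3|=|p| .
\end{gathered}
\end{equation}
The three estimates express that $\lambda$ lifts the Verschiebung, is integral and
has degree $p$. Near $\infty$ the map $\varphi$ is $q\mapsto q^p$, and
$\lambda^\ast\omega_\can=\omega'_\can$; hence $\lambda^\ast\eta_\can=p\,\eta'_\can$.

\medskip\noindent
{\it The modular sheaves} (\cite{Pi}, \cite{AIS}, \cite[\S5, \S6]{AIP}). Given $I$,
for $v\le p^{-r-1}$ there is a quasi-compact, $\Z_p^\ast$-stable open subspace
$\cT(v)\subset\cL$ over $\cX(v)$, containing $\omega_\can$ over the disc $|q|<1$.
It consists of the differentials close to ${\rm dlog}$ of a generator of the dual
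of a canonical subgroup of suitable level. For $k$ in $\cW_I$, the functions of
weight $k$ on $\cT(v)$ form an invertible sheaf $\omega^k$ on $\cX(v)$. It is
independent of that level, commutes with base change in $R$, equals
$\omega_E^{k}$ for $k\in\Z$, and satisfies
$\omega^k\otimes\omega^{k'}=\omega^{k+k'}$. Pull-back by $\lambda$ gives
$\omega^k\cong\varphi^\ast\omega^k$ over $\cX(v/p)$. Finally $\fw^k$ is a coherent
formal model of $\omega^k$ on $\fX_{r,I}$, where the ideal ${\rm Hdg}=(p,h)$ is
invertible and generated by $h$.

\subsection{The sheaf $\bW_k$ and its connection.}

Let $\cP\to\cX$ be the space of linear forms $\ell$ on $\HE$ which do not vanish on
$\omega_E$. The map $\ell\mapsto(\ell|_{\omega_E},\ker\ell)$ identifies $\cP$ with
$\cL\times_\cX\cA$, where $\cA$ is the bundle of splittings of the Hodge
filtration. Sections of $\HE$ are functions on $\cP$, and over a chart
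$$
t:=\omega,\qquad x:=\eta/\omega
$$
are coordinates on the fibers of $\cL$ and of $\cA$. A change of chart multiplies
$x$ by a unit and adds an integral function to it, and does not change $|h|$ on
$\cX(v)$. So the inequality $|hx|\le1$ defines a bundle of discs
$\cB(v)\subset\cA$ over $\cX(v)$. Its formal counterpart is the $p$-adic completion
$\mathbb B$ of the $\cO_{\fX_{r,I}}$-algebra generated by the functions in
${\rm Hdg}\cdot\HE\otimes\omega_E^{-1}$. Over a chart
$\mathbb B=\cO_{\fX_{r,I}}\langle hx\rangle$.

\begin{definition}
We set $\bW_k:=\fw^k\,\wh\otimes\,\mathbb B$, and we let $\Fil_n\bW_k$ be the
subsheaf of sections of degree $\le n$ in $x$.
\end{definition}

Locally, the sections of the generic fiber $\Wan_k$ are the series
$\sum f_i(hx)^i$, where the $f_i$ are sections of $\omega^k$ tending to $0$. In
other words, $\Wan_k$ is the sheaf of functions of weight $k$ on
$$
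\cP(v):=\cT(v)\times_{\cX(v)}\cB(v)\subset\cP .
$$
It is a sheaf of Banach modules for the supremum norm. We write $M_k(v)$ for its
module of sections over $\cX(v)$, and $\|\ \|_v$ for the norm.

\begin{remark}\label{rmk:same}
The sheaf of \cite{AI} is described in \S3.3.2 and \S3.4.1 of that article. Over an
Igusa curve it consists of the restricted power series, with coefficients in
$\fw^k$, in the ratio of $h^{p/(p-1)}\eta$ to $h^{1/(p-1)}\omega$. This ratio is
$hx$, so the two definitions agree. Our proofs do not use this comparison.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Leibniz' rule the connection on $\HE$ extends to a derivation
$\cO_\cP\to\cO_\cP\otimes\Omega^1(\log)$ commuting with the action of $\Z_p^\ast$.
The sections of $\Omega^1(\log)=\omega_E^2$ are functions of weight $2$ on $\cP$.
So we get a vector field $\nabla$ on $\cP$ which raises weights by $2$. From
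$\nabla_\partial t=tx$ and $\nabla_\partial(tx)=\mu t$ we find
$$
\nabla=t^2\bigl(\partial+(\mu-x^2)\partial_x+x\,t\partial_t\bigr).
$$
Restricting $\nabla$ to the open subspace $\cP(v)$ gives a continuous connection
$$
\nabla_k\colon\Wan_k\longrightarrow\Wan_{k+2}=\Wan_k\otimes\Omega^1(\log).
$$
On $\fX_{r,I}$ this is a connection
$\bW_k\to\bW_k[1/p]\otimes\Omega^1(\log)$, i.e., a meromorphic connection as in
\cite[\S3.4]{AI}. If $f$ is a section of $\omega^k$, differentiating
$f(a\ell)=k(a)f(\ell)$ at $a=1$ gives $t\partial_tf=u_kf$. Therefore
\begin{equation}\label{eq:nabla}
\nabla_k(fx^i)=t^2\bigl(i\mu f\,x^{i-1}+(\partial f)\,x^i+(u_k-i)f\,x^{i+1}\bigr),
\end{equation}
which proves Griffiths transversality.
\end{proof}

\subsection{Expansions at the cusp.}

Over the disc $|q|<1$ put $V:=\eta_\can/\omega_\can$. For every chart we have
$hx\in\Z_p[\![q]\!]^\ast V+\Z_p[\![q]\!]$, so there $\cB(v)$ is given by
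$|V|\le1$. Evaluating $w\in M_k(v)$ at $\omega_\can$ gives its {\em expansion}
$$
\wh w=\sum_{i\ge0}a_i(q)V^i\in R[\![q,V]\!].
$$
As in \cite[\S3.5]{AI}, the {\em $q$-expansion} of $w$ is $w(q):=a_0(q)$.

For a series $\Phi=\sum a_iV^i$ and $\rho>0$ put
$\|\Phi\|_\rho:=\sup_i\|a_i\|\rho^i$. By Cauchy's inequalities
$\|\wh w\|_1\le\|w\|_v$. We call $\Phi$ depleted if all the $a_i$ are, and $w$
depleted if $\wh w$ is. By (\ref{eq:nabla}), the connection acts on expansions by
\begin{equation}\label{eq:nablaq}
\nabla_k(aV^i)=(da)V^i+(u_k-i)\,aV^{i+1}.
\end{equation}

\subsection{The operator $U$ and small slopes.}

The isomorphism $\lambda^\ast$ identifies the splittings at $E\in\cX(v/p)$ with
those at $E'=\varphi(E)$. By (\ref{eq:lambda}) this identification reads
$x=(\lambda_2+\lambda_3x')/\lambda_1$, that is,
\begin{equation}\label{eq:contract}
hx=\xi_0+\xi_1\,h'x',\qquad|\xi_0|\le1,\qquad
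|\xi_1|=\frac{|p|}{|h|^{p+1}}\le p^{-1/2}.
\end{equation}
Near $\infty$ it reads $V=pV'$. By (\ref{eq:contract}) the disc at $E'$ is sent
into the disc at $E$. Together with $\omega^k\cong\varphi^\ast\omega^k$, this gives
a map of filtered sheaves $\lambda^\ast\colon\Wan_k\to\varphi^\ast\Wan_k$ over
$\cX(v/p)$. We define $U:=\frac1p{\rm Tr}_\varphi\circ\lambda^\ast$ on $M_k(v)$. On
expansions,
\begin{equation}\label{eq:U}
U\Bigl(\sum_ia_iV^i\Bigr)=\sum_ip^iU(a_i)V^i .
\end{equation}
In particular the sections killed by $U$ are depleted.

As usual, $w$ has slope $\le\beta$ if $Q(U)w=0$ for a monic polynomial $Q$ whose
roots, at each point of $\Sp R$, have valuation $\le\beta$.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The basis $\omega^{k-i}\eta^i$, $0\le i\le k$, of $\Sym^k\HE$ consists of the
functions $t^kx^i$, which form a basis of $\Fil_k\Wan_k$. The filtrations, the
connections and the operators $U$ agree by construction.

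Let $w\in M_k(v)$ have slope $\le\beta<k+1$, and write $\wh w=\sum a_iV^i$. We may
assume that $R$ is a field over which $Q$ splits. By (\ref{eq:U}) we have
$Q(p^iU)a_i=0$. On bounded series $p^iU$ has norm $\le p^{-i}$, and for $i\ge k+1$
this is less than the absolute value of every root of $Q$. Hence $a_i=0$ for
$i\ge k+1$. So on each chart the coefficients of $t^kx^i$ in $w$, for $i\ge k+1$,
vanish on the disc $|q|<1$. As $\cS(v)$ is connected they vanish identically, and
$w$ is a section of $\Fil_k\Wan_k$.
\end{proof}

\begin{remark}
When $R$ is a field these sections are the first summand of a slope decomposition.
Indeed $U$ is compact on $M':={\rm H}^0(\cX(v),\Fil_n\Wan_k)$, since the sheaf is
coherent and $U$ factors through restriction to $\cX(v/p)$. So $M'$ has a slope
decomposition by \cite{Se}. By (\ref{eq:contract}), $U$ has norm $\ll p^{-n/2}$ on
$M_k(v)/M'={\rm H}^0(\cX(v),\Wan_k/\Fil_n)$. For large $n$ every $Q(U)$ as above is
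therefore bijective on $M_k(v)/(M')^{\le\beta}$. Choosing $Q$ to kill
$(M')^{\le\beta}$ we get $M_k(v)=(M')^{\le\beta}\oplus Q(U)M_k(v)$.
\end{remark}

\subsection{Small discs of splittings.}\label{sec:small}

To shrink the discs $\cB(v)$ we need a center. For a section $\sigma$ of $\cA$ over
$\cX(v)$, let $\wh\sigma$ be the bounded power series in $q$ giving its
$V$-coordinate.

\begin{lemma}\label{lemma:center}
Let $\rho\le1$ be a power of $p$. For $v$ small enough there is a section $\sigma$
of $\cB(v)\to\cX(v)$, defined over $\Q_p$, with $\wh\sigma\in\Z_p[\![q^p]\!]$ and
$\|\wh\sigma\|<\rho$.
\end{lemma}

\begin{proof}
The Hodge filtration has a splitting $\sigma_0$ over the affinoid $\cX(p^{-2})$.
Define $\sigma_n$ over $\cX(p^{-2-n})$ inductively, by transporting
$\sigma_{n-1}(\varphi(E))$ to $E$. Let $B_n$ be the supremum of $|hx|$ on
$\sigma_n$. By (\ref{eq:contract}) we have $B_n\le\max(1,p^{-1/2}B_{n-1})$, so
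$B_n\le1$ for large $n$. Moreover $\wh\sigma_n(q)=p^n\wh\sigma_0(q^{p^n})$. Take
$\sigma=\sigma_n$ with $n$ large.
\end{proof}

Fix such $\rho$, $v$ and $\sigma$. On each chart put $z:=h\cdot(x-x(\sigma))$. A
change of chart multiplies $z$ by a function on the base of absolute value $1$, and
$\cB(v)$ is the locus $|z|\le1$. Let $\cP(v,\rho)\subset\cP(v)$ be the locus
$|z|\le\rho$. Let $M_k(v,\rho)$ be the module of functions of weight $k$ on it,
with supremum norm $\|\ \|_{v,\rho}$. Over $|q|<1$ the small discs are given by
$|V|\le\rho$, so expansions are still defined and
$\|\wh w\|_\rho\le\|w\|_{v,\rho}$.

Every $w\in M_k(v,\rho)$ is the convergent sum of its {\em homogeneous components}
$w_i\in M_k(v)$, where $w_i=f_iz^i$ on each chart, with $f_i$ a section of
$\omega^k$. We have
\begin{equation}\label{eq:gauss}
\|w\|_{v,\rho}=\max_i\rho^i\|w_i\|_v .
\end{equation}
If $\wh w=\sum a_nV^n$, then $\wh{w_i}=b_i\,(V-\wh\sigma)^i$ with
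$b_i=\sum_{n\ge i}\binom ni a_n\wh\sigma^{\,n-i}$. This has two consequences. First,
\begin{equation}\label{eq:components}
\|\wh{w_i}\|_\tau=\tau^i\|b_i\|\le\|\wh w\|_\tau\qquad\mbox{for all }\tau\ge\rho .
\end{equation}
Second, {\em if $w$ is depleted then so are the $w_i$}, because $\wh\sigma$ is a
series in $q^p$.

\begin{lemma}\label{lemma:circlesforms}
For $w\in M_k(v,\rho)$ we have
$\|w\|_{\vartheta v,\rho}\ll\|\wh w\|_\rho^{1-\vartheta}\,\|w\|_{v,\rho}^\vartheta$.
The same holds with $1$ in place of $\rho$.
\end{lemma}

\begin{proof}
Suppose that $k=0$. On each chart $\|f_i(q)\|=\|b_i\|$, so Lemma
\ref{lemma:circles} gives
$\|w_i\|_{\vartheta v}\ll\|b_i\|^{1-\vartheta}\|w_i\|_v^\vartheta$. Multiply by
$\rho^i$ and use (\ref{eq:gauss}) and (\ref{eq:components}). In general, since
$\cX(v)$ is affinoid, there are finitely many global sections $e_s$ of
$\omega^{-k}$ and $e_s'$ of $\omega^k$ with $\sum_se_s'e_s=1$. Apply the first case
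to each $e_sw$.
\end{proof}

\section{$p$-Adic powers of the Gauss-Manin connection.}\label{sec:powers}

We first define $\nabla_k^\gamma$ on formal series, and then show that it preserves
expansions of overconvergent sections. Write $(y)_j:=y(y-1)\cdots(y-j+1)$. For
weights $k$, $\gamma$ and a depleted series we set
\begin{equation}\label{eq:formal}
\begin{gathered}
\nabla_k^\gamma\Bigl(\sum_ia_iV^i\Bigr):=
\sum_{i,j\ge0}\Gamma_{i,j}(\gamma)\,d^{\gamma-j}(a_i)\,V^{i+j},\\
\Gamma_{i,j}(\gamma):=\frac{(u_\gamma)_j\,(u_k+u_\gamma-i-1)_j}{j!}.
\end{gathered}
\end{equation}
Each power of $V$ receives finitely many terms, and the coefficient of $V^0$ is
$d^\gamma(a_0)$.

For $\gamma=n\in\Z_{\ge0}$ this is the $n$-th iterate of (\ref{eq:nablaq}). By
induction on $n$, this amounts to
$$
\Gamma_{i,j}(n+1)=\Gamma_{i,j}(n)+(u_k+2n-i-j+1)\,\Gamma_{i,j-1}(n)
\qquad(j\ge1).
$$
Put $y=u_k+n-i$. After removing the common factor $(y-1)_{j-1}$ the identity becomes
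$\binom{n+1}jy=\binom nj(y-j)+\binom n{j-1}(y+n-j+1)$, which holds since
$j\binom nj=(n-j+1)\binom n{j-1}$.

As $d^{\gamma-j}$ preserves norms, for every depleted $\Phi$ and every $\rho>0$ we
have
\begin{equation}\label{eq:formalbound}
\|\nabla_k^\gamma\Phi\|_\rho\le
\Bigl(\sup_{i,j}\|\Gamma_{i,j}(\gamma)\|\rho^j\Bigr)\|\Phi\|_\rho .
\end{equation}
The supremum is always finite for small $\rho$. The only role of the next
assumption is to make it finite for some $\rho>1$.

\begin{assumption}\label{ass}
The weights $k$ and $\gamma$ lie in $\cW_I$ and satisfy $u_k\in\Z+pR^\circ$ and
$u_\gamma\in\Z+\tp R^\circ$.
\end{assumption}

\begin{theorem}\label{thm:powers}
Let $v=p^{-r-1}$. There is a positive $v_2\le v$, depending only on $p,N,r,I$, with
the following property. For $k$, $\gamma$ as in Assumption \ref{ass} and every
depleted $w\in M_k(v)$, the series $\nabla_k^\gamma(\wh w)$ is the expansion of a
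section $\nabla_k^\gamma(w)\in M_{k+2\gamma}(v_2)$, and
$\|\nabla_k^\gamma(w)\|_{v_2}\ll\|w\|_v$.
\end{theorem}

This section is unique, because the $\cS(v_2)$ are connected. For the same reason
it specializes to $\nabla^n(w)$ where $\gamma=n$. So Theorem \ref{thm:main}(iii)
follows by choosing $b$ with $p^{-b-1}\le v_2$.

\subsection{Arbitrary weights on small discs.}

\begin{proposition}\label{prop:small}
There are $\rho$, $\sigma$ as in \S\ref{sec:small} and $0<v_1\le v_0\le p^{-r-1}$,
depending only on $p,N,r,I$, with the following property. For all weights $k$,
$\gamma$ in $\cW_I$ and every depleted $w\in M_k(v_0,\rho)$, the series
$\nabla_k^\gamma(\wh w)$ is the expansion of a section
$\nabla_k^\gamma(w)\in M_{k+2\gamma}(v_1,\rho)$, and
$\|\nabla_k^\gamma(w)\|_{v_1,\rho}\ll\|w\|_{v_0,\rho}$.
\end{proposition}

\begin{proof}
{\it Choices.} Put $I_1=[0,p^{c+1}]$. The components of $\cW_I$ and of $\cW_{I_1}$
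are discs in the coordinate $T$, of radii $\delta<\delta_1$. Let $\kappa$ be the
universal weight of $\cW_{I_1}$, and let $K\ge1$ be a bound for $\|u_\kappa\|$,
hence also for $\|u_k\|$. Over $R\,\wh\otimes\,\cO(\cW_{I_1})$ we have
$\|\Gamma_{i,j}(\kappa)\|\le(pK^2)^j$. Take $\rho\le(pK^2)^{-1}$, so that by
(\ref{eq:formalbound})
\begin{equation}\label{eq:kappa}
\|\nabla_k^\kappa(\wh w)\|_\rho\le\|w\|_{v_0,\rho}.
\end{equation}
Take $v_0$ so small that a section $\sigma$ as in Lemma \ref{lemma:center}, and the
modular sheaves for $I_1$, exist over $\cX(v_0)$. We use the space $\cT(v_0)$
attached to $I_1$, and abbreviate $\|w\|_{v_0,\rho}$ to $\|w\|$.

The space $\cP(v_0,\rho)$ is covered by finitely many affinoids over $\Q_p$, and
the vector field $\nabla$ is a bounded operator on the ring of each. So there is
$C\ge1$, independent of $R$ and $k$, such that
\begin{equation}\label{eq:growth}
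\|\nabla^n(w)\|_{v_0,\rho}\ll C^n\|w\| .
\end{equation}

\smallskip\noindent
{\it Interpolation.} Let $D$ be a component of $\cW_I$, and $D_1$ the component of
$\cW_{I_1}$ containing it. The non-negative integers in $D$ are the $n_j=n_0+mj$,
where $m$ is the order of $(\Z/\tp\Z)^\ast$ and $0\le n_0<m$. Their coordinates
$T_j=\exp(\tp n_j)-1$ satisfy $|T_i-T_l|=\epsilon|i-l|$, with $\epsilon=|\tp m|$.

Let $e$ be a section of $\omega^{-2\kappa}$ over $\cX(v_0)\times D_1$. It is a
bounded function on $\cT(v_0)\times D_1$. The sections
$$
F_j:=e(T_j)\,\nabla^{n_j}(w)
$$
all lie in $M_k(v_0,\rho)$. Let $G_j$ be their divided differences. By
(\ref{eq:growth}) and Lemma \ref{lemma:newton}a),
$$
\|G_j\|_{v_0,\rho}\ll C_1^j\|w\|,\qquad C_1:=pC^m/\epsilon .
$$
On the other hand $\wh{F_j}$ is the value at $T_j$ of
$F:=\wh e\cdot\nabla_k^\kappa(\wh w)$. By (\ref{eq:kappa}) we can write
$F=\sum_nA_nT^n$, with $A_n\in R[\![q,V]\!]$ and
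$\|A_n\|_\rho\ll\delta_1^{-n}\|w\|$. So Lemma \ref{lemma:newton}b) gives
$$
\|\wh{G_j}\|_\rho\ll\delta_1^{-j}\|w\| .
$$
As $\delta<\delta_1$, we can choose $\vartheta$ so small that
$C_2:=\delta_1^{-(1-\vartheta)}C_1^\vartheta$ is less than $\delta^{-1}$. Put
$v_1:=\vartheta v_0$. By Lemma \ref{lemma:circlesforms},
$$
\|G_j\|_{v_1,\rho}\ll C_2^j\|w\| .
$$
By Lemma \ref{lemma:newton}c), Newton's series converges to a function $G_e$ of
weight $k$ on $\cP(v_1,\rho)\times D$, of norm $\ll\|w\|$. The series $\wh{G_e}$
and $F$ agree at the infinitely many points $T_j$ of the closed disc $D$. Hence
they agree on $D$.

\smallskip\noindent
{\it Conclusion.} On the affinoid $\cX(v_0)\times D_1$ choose finitely many
sections $e_s$ of $\omega^{-2\kappa}$ and $e_s'$ of $\omega^{2\kappa}$ with
$\sum_se_s'e_s=1$. Then $\sum_se_s'G_{e_s}$ has weight $k+2\kappa$, norm
$\ll\|w\|$ and expansion $\nabla_k^\kappa(\wh w)$. Do this for every component $D$,
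and specialize $\kappa$ to $\gamma$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:powers}.}

It remains to pass from the discs of radius $\rho$ to those of radius $1$. We keep
the data of Proposition \ref{prop:small}, and let $k$, $\gamma$ satisfy Assumption
\ref{ass}.

If $y\in\Z+pR^\circ$, then $(y)_j\in p^{\lfloor j/p\rfloor}R^\circ$. If $p=2$ and
$y\in\Z+4R^\circ$, then $(y)_j\in2^{\lfloor j/2\rfloor+\lfloor j/4\rfloor}R^\circ$.
Since $|j!|\ge p^{-j/(p-1)}$, it follows that
$$
\|\Gamma_{i,j}(\gamma)\|\le p^2\tau^{-j},\qquad\mbox{where }
\tau:=\begin{cases}p^{\frac2p-\frac1{p-1}}&\mbox{if $p$ is odd,}\\
2^{1/4}&\mbox{if $p=2$.}\end{cases}
$$
In both cases $\tau>1$, and by (\ref{eq:formalbound}) the operator
$\nabla_k^\gamma$ is bounded for $\|\ \|_\tau$ and for $\|\ \|_1$. Choose
$\vartheta$ so small that $\tau_1:=\tau^{1-\vartheta}\rho^\vartheta>1$, and put
$v_2:=\vartheta v_1$.

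\medskip\noindent
{\it Case I.} Suppose that $w\in M_k(v_0)$ is depleted and homogeneous of degree
$i$. Let $g:=\nabla_k^\gamma(w)\in M_{k+2\gamma}(v_1,\rho)$ be given by Proposition
\ref{prop:small}, and let $g_l$ be its homogeneous components. By that proposition
and (\ref{eq:gauss}),
\begin{equation}\label{eq:first}
\|g_l\|_{v_1}\le\rho^{-l}\|g\|_{v_1,\rho}\ll\rho^{\,i-l}\|w\|_{v_0}.
\end{equation}
By (\ref{eq:components}) and the bound for $\|\ \|_\tau$,
$$
\|\wh{g_l}\|_1\le\tau^{-l}\|\wh g\|_\tau\ll\tau^{-l}\|\wh w\|_\tau
=\tau^{\,i-l}\|\wh w\|_1\le\tau^{\,i-l}\|w\|_{v_0}.
$$
Lemma \ref{lemma:circlesforms}, with radius $1$, combines the two estimates into
\begin{equation}\label{eq:second}
\|g_l\|_{v_2}\ll\tau_1^{\,i-l}\|w\|_{v_0}.
\end{equation}
Use (\ref{eq:first}) for $l\le i$ and (\ref{eq:second}) for $l>i$. As
$\rho\le1<\tau_1$, the series $\sum_lg_l$ converges in $M_{k+2\gamma}(v_2)$, and
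$\|g\|_{v_2}\ll\|w\|_{v_0}$ with a constant independent of $i$.

\medskip\noindent
{\it Case II.} Let $w\in M_k(v)$ be any depleted section, and restrict it to
$\cX(v_0)$. Its homogeneous components $w_i$ are depleted by \S\ref{sec:small}.
Their norms $\|w_i\|_{v_0}$ are at most $\|w\|_v$ and tend to $0$. By Case I the
series $\sum_i\nabla_k^\gamma(w_i)$ converges in $M_{k+2\gamma}(v_2)$, to a section
of norm $\ll\|w\|_v$. Its expansion is
$\sum_i\nabla_k^\gamma(\wh{w_i})=\nabla_k^\gamma(\wh w)$, because
$\nabla_k^\gamma$ is continuous for $\|\ \|_1$. This proves Theorem
\ref{thm:powers}, and completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
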